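\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\gap}{gap}

\title{Colored $k$-Median: The Locality Gap of Multi-Swap Search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Colored $k$-Median, every facility has one of $t$ colors and every color has its own budget. The $p$-swap heuristic repeatedly exchanges up to $p$ facilities of each color. For large $p$, its locality gap tends to $3$ for one color and to $5$ for two colors. No upper bound was known for three or more colors, a question raised by \citet{FZ16} and by \citet{TOG21}. We answer it.
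\begin{enumerate}
\item For every $t$, the locality gap tends to exactly $2t+1$. It is at least $2t+1+2/p$, and for $p\ge t$ it is at most $2t+1+2t/\lfloor p/t\rfloor$. The rate of convergence is new even for two colors.
\item With a single swap per color, the gap is at most $12t+2$. It is therefore $\Theta(t)$ for every $p$.
\item For squared distances the dependence on $t$ is exponential: the gap is $\Theta(9^t)$ for all sufficiently large $p$.
\end{enumerate}
The upper bounds also hold when the budgets are replaced by lower and upper bounds on each color.
\end{abstract}

\section{Introduction}
\subsection{Overview}
The centers of a clustering often come in several kinds. A network may have a fixed supply of servers of each type, and a committee may reserve seats for each of several groups. Swap-based local search adapts to such constraints without difficulty: close a few centers, open the same number of facilities of each kind, and keep the change if it helps. Its analysis has been much harder to adapt.

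An instance of \emph{Colored $k$-Median} consists of clients $J$ and facilities $F=F_1\cup\dots\cup F_t$ in a metric space $(X,d)$, together with budgets $k_c\le |F_c|$ whose sum is $k\ge1$. The sets $F_c$ are disjoint and are called \emph{colors}. For a set of facilities $A$, write $A_c=A\cap F_c$. A set $S$ is \emph{feasible} if $|S_c|=k_c$ for every $c$. We seek a feasible set minimizing
\[
\cost(S)=\sum_{j\in J}d(j,S).
\]
A feasible set $S'$ is a \emph{$p$-neighbor} of $S$ if $|S_c\setminus S'_c|\le p$ for every $c$. The set $S$ is a \emph{local optimum} if none of its $p$-neighbors is cheaper. The \emph{locality gap} $\gap(t,p)$ is the supremum of $\cost(S)/\OPT$ over all instances with $t$ colors and all their local optima. We define $\gap_2(t,p)$ in the same way for \emph{Colored $k$-Means}, whose objective is $\sum_j d(j,S)^2$.

\subsection{Known results}
For one color, \citet{Arya04} proved that $\gap(1,p)=3+2/p$. \citet{GT08} simplified the proof and extended it to powers of distances.

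The case $t=2$ is the Red-Blue Median problem. \citet{HKK12} introduced it and showed that $\gap(2,1)$ is finite. \citet{FZ16} proved that
\[
5+2/p\le \gap(2,p)\le 5+O(1/\sqrt p).
\]
Both analyses divide the facilities into blocks whose structure is specific to two colors.

When $t$ is part of the input, exchanging a constant number of facilities in total gives no constant approximation \citep{KKNSS11}. \citet[Section~5]{FZ16} asked what multi-swap search achieves for a constant number of colors. They observed that their blocks are not available there, and that the answer might be worse than the ratio obtained by LP rounding. \citet{TOG21} proposed a heuristic with one swap per color for diversity-aware clustering, and posed its ratio for $t>2$ as an open problem. To our knowledge, it was not known whether $\gap(3,p)$ is finite for any $p$.

\subsection{Other related work}
Colored $k$-Median is a special case of Matroid Median, for which LP rounding gives a constant approximation \citep{KKNSS11,Swamy16}. The best published polynomial-time ratio that we know of is $7.081$ \citep{KLS18}. Lower and upper bounds on the colors are studied under the name of fair range clustering \citep{HMV23}. For ordinary $k$-median, non-oblivious local search improves on the ratio $3$ \citep{CGHOS22}, and other methods give $2+\varepsilon$ \citep{CGLSS25} and, in a recent preprint, $1+2/e+\varepsilon$ \citep{OpenAI26}.

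\subsection{Our results}
\subsubsection{Multiple swaps}
Our main result determines the limit of the locality gap for every number of colors.

\begin{theorem}\label{thm:upper}
For all $p\ge t\ge1$, we have $\gap(t,p)\le 2t+1+\dfrac{2t}{\lfloor p/t\rfloor}$.
\end{theorem}

\begin{theorem}\label{thm:lower}
For all $p,t\ge1$, we have $\gap(t,p)\ge 2t+1+\dfrac2p$.
\end{theorem}

Thus $\gap(t,p)=2t+1+\Theta(1/p)$ for each fixed $t$. For $t=1$ the two bounds coincide. For $t=2$, Theorem~\ref{thm:upper} improves the error term of \citet{FZ16} from $O(1/\sqrt p)$ to the optimal order $1/p$. The usual stopping rule gives an algorithm.

\begin{corollary}\label{cor:alg}
For $0<\varepsilon\le1$, local search finds a $(2t+1+\varepsilon)$-approximation for Colored $k$-Median in time $N^{O(t^3/\varepsilon)}$, where $N$ is the input size.
\end{corollary}

For three colors the ratio is $7+\varepsilon$, slightly below $7.081$. For four or more colors, Theorem~\ref{thm:lower} shows that no fixed swap size can match LP rounding.

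\subsubsection{Single swaps}
The case $p=1$ is the algorithm of \citet{HKK12}. It is also that of \citet{TOG21} when their lower bounds sum to $k$.

\begin{theorem}\label{thm:single}
For all $p,t\ge1$, we have $\gap(t,p)\le\gap(t,1)\le 12t+2$.
\end{theorem}

We do not determine the exact value of $\gap(t,p)$ for a fixed $p$ and $t\ge2$.

\subsubsection{Squared distances and range constraints}
\begin{theorem}\label{thm:means}
For all $p,t\ge1$, we have $\gap_2(t,p)\ge(4\cdot3^{t-1}+1)^2$. For every $t$, we have $\lim_{p\to\infty}\gap_2(t,p)\le(2\cdot3^t-1)^2$.
\end{theorem}

These bounds differ by a factor of less than $9/4$. In the \emph{range} version of either problem, $S$ is feasible if $|S|=k$ and each $|S_c|$ lies in a prescribed interval. A move may close up to $p$ and open up to $p$ facilities of each color.

\begin{corollary}\label{cor:range}
The upper bounds of Theorems~\ref{thm:upper}, \ref{thm:single} and~\ref{thm:means} hold for the range version. The heuristic LS-2 of \citet{TOG21} has locality gap at most $12t+14$ for $t$ disjoint groups with arbitrary lower bounds.
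\end{corollary}

\section*{Organization}
Section~\ref{sec:prelim} sets up test swaps, and Section~\ref{sec:overview} explains the main ideas. Section~\ref{sec:upper} proves Theorem~\ref{thm:upper} and Corollary~\ref{cor:alg}. Sections~\ref{sec:single}, \ref{sec:lower} and~\ref{sec:means} prove Theorems~\ref{thm:single}, \ref{thm:lower} and~\ref{thm:means}. Appendix~\ref{sec:range} treats range constraints.

\section{Preliminaries}\label{sec:prelim}
Fix a feasible set $S$, whose elements we call \emph{centers}, and an optimal set $O$. We regard $S$ and $O$ as disjoint by using two copies of any common facility. Assume that no $p$-neighbor of $S$ costs less than $\cost(S)-\eta$. Here $\eta=0$, except in the proof of Corollary~\ref{cor:alg}.

For a client $j$, let $s_j$ and $o_j$ be its nearest points in $S$ and $O$. Put $x_j=d(j,s_j)$ and $x_j^*=d(j,o_j)$. The \emph{gain} of $j$, and that of a set $B\subseteq O$, are
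\[
g_j=\max(x_j-x_j^*,0),\qquad g(B)=\sum_{j:\,o_j\in B}g_j .
\]
Clearly $\cost(S)\le\OPT+g(O)$. Let $\gamma(o)$ be a center nearest to $o\in O$. We call the elements of $\gamma^{-1}(s)$ the \emph{leaves} of $s$.

A \emph{test swap} is a pair $(A,B)$ with $A\subseteq S$, $B\subseteq O$ and $|A_c|=|B_c|\le p$ for all $c$. It \emph{closes} $A$, \emph{opens} $B$, and produces $T=(S\setminus A)\cup B$. Every test swap satisfies
\begin{equation}\label{eq:local}
\cost(T)\ge\cost(S)-\eta .
\end{equation}
To see this, \emph{prune} the swap: while $B$ contains a copy of a point of $S\setminus A$, remove that copy from $B$ and remove a center of the same color from $A$. Pruning does not increase the cost, and it ends with a $p$-neighbor of $S$. Our upper bounds use only \eqref{eq:local} and the equalities $|S_c|=|O_c|$.

\begin{definition}
In a test swap, client $j$ is \emph{safe} if $d(o_j,T)\le d(o_j,s_j)$, and \emph{covered} if $d(s_j,T)\le d(s_j,o_j)$.
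\end{definition}

In particular, $j$ is safe if $o_j\in B$ or if $\gamma(o_j)\notin A$. Since $d(s_j,o_j)\le x_j+x_j^*$, the triangle inequality gives the following standard bounds.

\begin{claim}\label{cl:move}
If $j$ is safe, then $d(j,T)\le x_j+2x_j^*$. If $j$ is covered, then $d(j,T)\le 2x_j+x_j^*\le x_j+2x_j^*+g_j$.
\end{claim}

\begin{lemma}\label{lem:account}
Consider a family of nonempty test swaps with nonnegative weights, in which each center is closed with total weight at most $1$. Let $y(o)$ be the total weight of the swaps that open $o$. Suppose that $h_j\ge0$, and that $d(j,T)\le x_j+2x_j^*+h_j$ in every swap of the family that closes $s_j$. Then
\[
\sum_{j}\bigl(y(o_j)\,g_j-h_j\bigr)\le 2\OPT+\eta k .
\]
\end{lemma}
\begin{proof}
In each swap,
\begin{equation}\label{eq:client}
d(j,T)-x_j\le -g_j\,\mathbf 1[o_j\in B]+(2x_j^*+h_j)\,\mathbf 1[s_j\in A].
\end{equation}
If $s_j\notin A$, this holds because $j$ can stay at $s_j$ or, when $o_j\in B$, move to $o_j$. If $s_j\in A$ and $o_j\in B$, the left side is at most $x_j^*-x_j\le -g_j+x_j^*$. The remaining case is the hypothesis. Sum \eqref{eq:client} over the clients, apply \eqref{eq:local}, and take the weighted sum over the swaps. The total weight is at most $k$, since each swap closes a center.
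\end{proof}

We call $h_j$ the \emph{penalty} of $j$. A client that is safe whenever $s_j$ is closed has penalty $0$. A client that is safe or covered whenever $s_j$ is closed has penalty $g_j$.

\section{Proof Overview}\label{sec:overview}
\subsection{Multiple swaps (Section~\ref{sec:upper})}
The analysis of \citet{Arya04}, in the form given by \citet{GT08}, keeps every client safe. A center with few leaves is closed only when all its leaves are opened, and a center with many leaves is never closed. With colors this plan can fail, because all centers of some color may have many leaves.

We bound the gain of one color $r$ at a time, and show that $g(O_r)$ is at most about $2\OPT$. In the swaps for color $r$, we make all clients with $o_j\in O_r$ safe. For the other clients we only aim to break even: if $o_j$ is opened with weight $1$, its gain cancels the penalty of being covered.

Three ingredients make this possible. First, we set aside the centers with many leaves of color $r$, together with enough other facilities to restore the balance of colors. Second, we match the remaining optimal facilities of the other colors to centers, closest pairs first. If matched pairs are swapped together, then each of their clients is safe or covered, however many centers are closed at once. This avoids the weaker bound $2x_j+3x_j^*$ on $d(j,T)$ that \citet{HKK12} and \citet{FZ16} need when $s_j$ and $\gamma(o_j)$ are both closed. Third, we decompose the matching into short chains that are balanced in all colors other than $r$. What remains is a one-color problem, which we solve by the grouping and averaging of \citet{Arya04}.

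\subsection{Single swaps (Section~\ref{sec:single})}
With $p=1$ we cannot open two leaves of the same color together. The first part of the argument still bounds the gain of leaves that have a sibling of their own color. Each center has at most $t$ other leaves. To handle them, we replace each center by one representative leaf, as \citet{HKK12} do. We choose the representative using the numbers of clients as well as the distances.

\subsection{Lower bounds and squared distances (Sections~\ref{sec:lower} and~\ref{sec:means})}
We assign a price to each color so that no local change can profit at these prices. Closing all centers of color $t$ has total price about $2\OPT$. This price blocks an equal gain at the leaves of large stars whose centers have color $t-1$. Closing those centers is then equally expensive, and the process repeats through all the colors. With squared distances, the total price triples at each step.

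\section{Upper bound for multiple swaps}\label{sec:upper}
\subsection{Protecting a set of centers}
\begin{lemma}\label{lem:protect}
For every color $r$ and every $L^0\subseteq S$, there are sets $L$ and $Z$ with $L^0\subseteq L\subseteq S$ and $Z\subseteq O\setminus O_r$ such that
\[
\gamma(Z)\subseteq L,\qquad |Z_c|=|L_c|\ \text{ for all } c\ne r,\qquad |L_r|\le|L^0|.
\]
\end{lemma}
\begin{proof}
Start with $L=L^0$ and $Z=\varnothing$. While some $c\ne r$ has $|Z_c|<|L_c|$, choose $o\in O_c\setminus Z$, add $o$ to $Z$, and add $\gamma(o)$ to $L$. Such an $o$ exists because $|L_c|\le|S_c|=|O_c|$. The inequalities $|Z_c|\le|L_c|$ hold throughout, so the process stops with equality for all $c\ne r$. The difference $|L|-|Z|$ never increases. It starts at $|L^0|$ and ends at $|L_r|$.
\end{proof}

\subsection{The closest-pair matching}
Let $S'\subseteq S$ and $O'\subseteq O$ with $|O'|\le|S'|$. Repeatedly match a closest pair of unmatched points, one from each set, until all of $O'$ is matched. We call the resulting injection $\mu:O'\to S'$ the \emph{closest-pair matching}. It is stable in the sense of \citet{GS62}, and this is the property that the next proof uses.

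\begin{lemma}\label{lem:match}
Let $(A,B)$ be a test swap with $A\subseteq S'$ and $\mu^{-1}(A)\subseteq B$. Every client $j$ with $s_j\in A$ and $o_j\in O'$ is safe or covered.
\end{lemma}
\begin{proof}
Consider the first step that matches $s_j$ or $o_j$. The pair $(s_j,o_j)$ was available, so the pair chosen in this step has length at most $d(s_j,o_j)$. If the chosen pair contains $s_j$, then the partner of $s_j$ lies in $B$, and $j$ is covered. Otherwise the pair is $(\mu(o_j),o_j)$. Either $\mu(o_j)$ stays open, or it lies in $A$ and then $o_j\in B$. In both cases $j$ is safe.
\end{proof}

\subsection{Decomposing a matching into chains}
\begin{lemma}\label{lem:chains}
Let $\mu:O'\to S'$ be an injection. Suppose that $|S'_c|=|O'_c|$ for all $c\ne r$ and that $q=|S'_r|-|O'_r|\ge0$. Then $S'$ can be partitioned into nonempty \emph{chains}, each with at most one center of each color, such that every chain $K$ is of one of two kinds.
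\begin{itemize}
\item A \emph{cycle}: $K$ and $\mu^{-1}(K)$ have the same number of points of every color.
\item A \emph{path}: the same holds for every color $c\ne r$, while $K$ has one point of color $r$ and $\mu^{-1}(K)$ has none.
\end{itemize}
Exactly $q$ of the chains are paths.
\end{lemma}
\begin{proof}
Exactly $q$ centers are unmatched. Match them to $q$ dummy points of color $r$. Form a directed multigraph on the colors with one arc for each matched pair, from the color of the center to the color of its partner. All in-degrees equal the corresponding out-degrees, so the arcs split into simple directed cycles, possibly loops. Let the centers on each such cycle form a chain. A simple cycle enters color $r$ at most once, so it contains at most one dummy. The chains with a dummy are the paths.
\end{proof}

\subsection{The gain of one color}
\begin{lemma}\label{lem:color}
Let $\Delta\ge1$ be an integer and let $p\ge t\Delta$. For every color $r$,
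\[
g(O_r)\le(1+1/\Delta)(2\OPT+\eta k).
\]
\end{lemma}
\begin{proof}
Let $L^0$ be the set of centers with more than $\Delta$ leaves of color $r$. Take $L$ and $Z$ from Lemma~\ref{lem:protect}, and put $U=O_r\cap\gamma^{-1}(L)$. Then
\begin{equation}\label{eq:U}
|U|\ge(\Delta+1)|L^0|\ge(\Delta+1)|L_r|.
\end{equation}
Let $S'=S\setminus L$ and $O'=O\setminus(O_r\cup Z)$. These sets satisfy the hypothesis of Lemma~\ref{lem:chains} with $q=k_r-|L_r|$. Apply that lemma to their closest-pair matching $\mu$. Since $O'_r=\varnothing$, a cycle has no center of color $r$, and so it has at most $t-1$ centers.

\paragraph{The swaps.}
For a chain $K$, define
\[
R(K)=O_r\cap\gamma^{-1}(K),\qquad \beta(K)=|K_r|-|R(K)|.
\]
We have $|R(K)|\le\Delta|K|$ and $\beta(K)\le1$. Call $K$ \emph{spare} if $\beta(K)=1$, that is, if $K$ is a path and $R(K)=\varnothing$. The sets $R(K)$ partition $O_r\setminus U$, so
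\[
\sum_K\beta(K)=(k_r-|L_r|)-(k_r-|U|)=|U|-|L_r|\ge0.
\]
We can therefore give each non-spare chain $K$ its own $-\beta(K)$ spare chains, and exactly $|U|-|L_r|$ spare chains are left over. We use the following swaps.
\begin{enumerate}
\item For each non-spare chain $K$, let $A$ be the union of $K$ and its spare chains. Close $A$ and open $\mu^{-1}(A)\cup R(K)$. This swap has weight $1$.
\item For each leftover chain $K$ and each $o\in U$, close $K$ and open $\mu^{-1}(K)\cup\{o\}$. This swap has weight $1/|U|$.
\end{enumerate}
Every color other than $r$ is balanced within each chain. A swap of the first kind closes $|K_r|-\beta(K)=|R(K)|$ centers of color $r$, so color $r$ is balanced too. It involves $1-\beta(K)$ chains. This number is $|R(K)|\le t\Delta$ if $K$ is a path, and $1+|R(K)|\le1+(t-1)\Delta\le t\Delta$ if $K$ is a cycle. Hence the swap closes at most $p$ centers of each color. A swap of the second kind is balanced and closes at most one center of each color. All our swaps are therefore test swaps.

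\paragraph{The accounting.}
Each center of $S'$ is closed with total weight $1$, and no center of $L$ is closed. We have $y(o)=1$ for $o\in O'\cup(O_r\setminus U)$. By \eqref{eq:U}, for $o\in U$ we have
\[
y(o)=\frac{|U|-|L_r|}{|U|}\ge\frac{\Delta}{\Delta+1}.
\]
The clients fall into three classes.
\begin{itemize}
\item If $o_j\in U\cup Z$, then $\gamma(o_j)\in L$ is never closed. So $j$ is always safe.
\item If $o_j\in O_r\setminus U$, then the only swap that closes $\gamma(o_j)$ also opens $o_j$. Again $j$ is always safe.
\item If $o_j\in O'$, then $j$ has penalty $g_j$ by Lemma~\ref{lem:match}. This equals $y(o_j)g_j$.
\end{itemize}
Lemma~\ref{lem:account} now gives $\frac{\Delta}{\Delta+1}\,g(O_r)\le2\OPT+\eta k$.
\end{proof}

\subsection{Putting everything together}
\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $\Delta=\lfloor p/t\rfloor$. Summing Lemma~\ref{lem:color} over the colors gives
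\begin{equation}\label{eq:final}
\cost(S)\le\OPT+g(O)\le\Bigl(2t+1+\frac{2t}{\Delta}\Bigr)\OPT+2t\eta k .
\end{equation}
For a local optimum we may take $\eta=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:alg}]
Let $p=t\lceil4t/\varepsilon\rceil$ and $\delta=\varepsilon/(4tk(2t+1+\varepsilon))$. Accept a move only if it lowers the cost by more than $\delta\cost(S)$. When the search stops, \eqref{eq:final} holds with $\eta=\delta\cost(S)$. Hence
\[
\cost(S)\le\frac{2t+1+\varepsilon/2}{1-2tk\delta}\,\OPT=(2t+1+\varepsilon)\OPT .
\]
After scaling the distances to integers, the logarithm of the initial cost is polynomial in $N$. So the search takes $N^{O(1)}/\delta$ steps, each of which examines $N^{O(tp)}$ neighbors.
\end{proof}

\section{Upper bound for single swaps}\label{sec:single}
In this section $p=1$ and $\eta=0$. Let $H$ be the set of facilities $o\in O$ such that $\gamma(o)$ has at least two leaves with the color of $o$. Each center has at most $t$ leaves outside $H$.

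\subsection{Leaves that share a color}
\begin{lemma}\label{lem:heavy}
We have $g(H)\le4t\OPT$.
\end{lemma}
\begin{proof}
Fix a color $r$. Define $L$, $Z$ and $U$ as in the proof of Lemma~\ref{lem:color}, with $\Delta=1$. Then $H_r\subseteq U$ and $|U|\ge2|L_r|$. This time let $S'=S\setminus L$ and $O'=O\setminus(U\cup Z)$. Lemma~\ref{lem:chains} applies to their closest-pair matching $\mu$, with $q=|U|-|L_r|$.

For each cycle $K$, use the swap $(K,\mu^{-1}(K))$ with weight $1$. For each path $K$ and each $o\in U$, use $(K,\mu^{-1}(K)\cup\{o\})$ with weight $1/|U|$. These are test swaps for $p=1$, and each center is closed with total weight at most $1$. We have $y=1$ on $O'$ and $y=q/|U|\ge1/2$ on $U$. Clients with $o_j\in U\cup Z$ are always safe, and the others have penalty $g_j$. Lemma~\ref{lem:account} gives $g(U)/2\le2\OPT$. Now sum over $r$.
\end{proof}

\subsection{Choosing a representative}
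For $o\in O$, let $w_o$ be the number of clients with $o_j=o$, and let $\delta_o=d(o,\gamma(o))$. Consider a center $s$ whose set of leaves $\Gamma$ is nonempty, and put $W=\sum_{o\in\Gamma}w_o$. Define
\[
m_s=\min_{o\in\Gamma}\ \delta_o(W-w_o),
\]
and let $\rho(s)$ be a leaf attaining the minimum. For a center without leaves, put $m_s=0$.

\begin{lemma}\label{lem:rep}
We have $\displaystyle (t^2+t+1)\,m_s\le t^2\sum_{o\in\Gamma\setminus H}w_o\delta_o+(t+1)^2\sum_{o\in\Gamma\cap H}w_o\delta_o$.
\end{lemma}
\begin{proof}
Assume $m_s>0$, and put $u_o=w_o\delta_o/m_s$. The definition of $m_s$ gives $\delta_oW\ge m_s(1+u_o)$, and so $w_o/W\le u_o/(1+u_o)$. Summing over the leaves,
\[
1\le\sum_{o\in\Gamma}\frac{u_o}{1+u_o}.
\]
For $o\in H$, use $u/(1+u)\le u$. For the at most $t$ other leaves, use
\[
\frac{u}{1+u}\le\frac{t^2u+1}{(t+1)^2},
\]
which is equivalent to $(tu-1)^2\ge0$. We obtain
\[
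(t+1)^2\le t+t^2\sum_{o\in\Gamma\setminus H}u_o+(t+1)^2\sum_{o\in\Gamma\cap H}u_o .
\]
Subtract $t$ and multiply by $m_s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:single}]
A local optimum for any $p$ is a local optimum for $p=1$, so it suffices to treat $p=1$. Choose a bijection $\mu:O\to S$ with $\mu(\rho(s))=s$ for every center $s$ that has leaves. By Lemma~\ref{lem:chains} with $q=0$, the set $S$ splits into cycles. Use each swap $(K,\mu^{-1}(K))$ with weight $1$, so that $y=1$ on $O$.

Consider a client $j$, and let $s=\gamma(o_j)$. If $o_j=\rho(s)$, then $j$ is always safe. Otherwise, $j$ is safe in every swap that leaves $s$ open. The swap that closes $s$ opens $\rho(s)$, and
\[
d(j,\rho(s))\le x_j^*+d(o_j,s)+\delta_{\rho(s)}\le x_j+2x_j^*+\delta_{\rho(s)} .
\]
So $j$ has penalty $\delta_{\rho(s)}$. The penalties add up to $\sum_sm_s$, and Lemma~\ref{lem:account} gives
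\begin{equation}\label{eq:repgain}
g(O)\le2\OPT+\sum_sm_s .
\end{equation}
For every client, $\delta_{o_j}\le x_j+x_j^*\le g_j+2x_j^*$. Summing Lemma~\ref{lem:rep} over the centers therefore yields
\[
(t^2+t+1)\sum_sm_s\le t^2g(O)+(2t+1)\,g(H)+2(t+1)^2\OPT .
\]
Combining this with \eqref{eq:repgain} and Lemma~\ref{lem:heavy}, we get
\[
(t+1)\,g(O)\le(12t^2+10t+4)\OPT\le(t+1)(12t+1)\OPT .
\]
Hence $\cost(S)\le(12t+2)\OPT$.
\end{proof}

\section{Lower bound}\label{sec:lower}
Our instances are unions of far-apart gadgets. Grids and stars of this kind also appear in the tight examples of \citet{Arya04} and \citet{FZ16}. Here we chain them through all $t$ colors.

The facilities are $F=S\cup O$. Each gadget is a weighted graph with its shortest-path metric. The distance between different gadgets exceeds $\cost(S)$ and all the gadget diameters. Thus an improving move must leave an open facility in every gadget.

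Give each color $c$ a price $\pi_c$, and let $\pi(A)$ be the total price of a set $A$. A gadget is \emph{stable} if the following holds for every change that closes $A$ and opens $B$ within it, uses at most $p$ facilities of each color in each of $A$ and $B$, and leaves some facility open:
\begin{equation}\label{eq:price}
\text{increase in the cost of the gadget}\ \ge\ \pi(A)-\pi(B).
\end{equation}
In a move to a $p$-neighbor, the right sides sum to zero over all gadgets. So if every gadget is stable, then $S$ is a local optimum.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $D>p$ be an integer. For $1\le c\le t$, put
\[
\pi_c=2D(D-p)^{t-c},\qquad n_c=pD^{c+1}.
\]

\paragraph{The grid.}
There is one grid. It has $m=n_t+D$ centers and $D$ facilities of $O$, all of color $t$. For every pair of a center $s$ and such a facility $o$, it has a client joined to $s$ and to $o$ by edges of length $1$. This client is at distance at least $3$ from all other facilities. Closing $a$ centers and opening $b$ facilities raises the cost by at least $2a(D-b)$. Since $a\le D$, this is at least $2D(a-b)=\pi_t(a-b)$. So the grid is stable.

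\paragraph{The stars.}
A \emph{$(c,c',M)$-star} has one center of color $c$, joined by edges of length $\pi_{c'}$ to $M$ facilities of $O$ of color $c'$. There is one client at each of these $M$ facilities. Opening $b$ of them changes the cost by $-b\pi_{c'}$. If the center is also closed and $b\ge1$, each of the other $M-b$ clients pays an additional $\pi_{c'}$. Hence the star is stable if $(M-p)\pi_{c'}\ge\pi_c$. We include
\begin{itemize}
\item $n_c$ copies of the $(c,c+1,D)$-star, for each $1\le c<t$;
\item $D^2$ copies of the $(1,1,p+1)$-star.
\end{itemize}
All of them satisfy the stability condition with equality.

\paragraph{The costs.}
We have $Dn_c=n_{c+1}$ and $(p+1)D^2=n_1+D^2$. So both $S$ and $O$ contain $n_c+D^2\,\mathbf 1[c=1]+D\,\mathbf 1[c=t]$ facilities of color $c$, and we take these numbers as the budgets. Then $S$ is a local optimum, and
\[
\cost(O)=mD,\qquad \cost(S)=mD+\Bigl(1+\frac1p\Bigr)n_1\pi_1+\sum_{c=2}^tn_c\pi_c .
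\]
As $D\to\infty$, each ratio $n_c\pi_c/(mD)$ tends to $2$. Thus $\cost(S)/\cost(O)$ tends to $2t+1+2/p$.
\end{proof}

\section{Colored $k$-Means}\label{sec:means}
\subsection{Upper bound}
Let $S$ be a local optimum for squared distances, and let $C$ and $C^*$ be the costs of $S$ and $O$. In this section, put
\[
g_j=\max\bigl(x_j^2-(x_j^*)^2,0\bigr),\qquad \sigma_j=(x_j+2x_j^*)^2-x_j^2 .
\]
By Cauchy--Schwarz, $\sigma:=\sum_j\sigma_j\le4\sqrt{C^*}(\sqrt C+\sqrt{C^*})$. By Claim~\ref{cl:move}, the cost of a safe client rises by at most $\sigma_j$. The cost of a covered client rises by at most
\[
(2x_j+x_j^*)^2-x_j^2=\sigma_j+3\bigl(x_j^2-(x_j^*)^2\bigr)\le\sigma_j+3g_j .
\]
The proof of Lemma~\ref{lem:account} goes through with $\sigma_j$ in place of $2x_j^*$. It gives
\begin{equation}\label{eq:accountmeans}
\sum_j\bigl(y(o_j)g_j-h_j\bigr)\le\sigma,
\end{equation}
where $h_j=0$ for clients that are safe whenever $s_j$ is closed, and $h_j=3g_j$ for those that are safe or covered.

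A covered client no longer breaks even, so we must treat the colors in a suitable order. We use the Steinitz lemma with the constant of \citet{GS80}: vectors in $\mathbb R^t$ of norm at most $\Delta$ that sum to zero can be ordered so that all partial sums have norm at most $t\Delta$.

\begin{lemma}\label{lem:means}
Let $\Delta>t$ be an integer and let $p\ge(2t\Delta+1)^t$. Every nonempty set of colors $Q$ contains a color $r$ such that
\[
(1-t/\Delta)\,g(O_r)\le\sigma+2\sum_{c\notin Q}g(O_c).
\]
\end{lemma}
\begin{proof}
Write $O_Q=\bigcup_{c\in Q}O_c$. Let $L^0$ be the set of centers with more than $\Delta$ leaves in $O_Q$. Some color $r\in Q$ accounts for at least $\Delta|L^0|/t$ leaves of $L^0$. Take $L$ and $Z$ from Lemma~\ref{lem:protect}. The set $U=O_r\cap\gamma^{-1}(L)$ has size at least $(\Delta/t)|L_r|$.

Form $Z'$ by adding to $Z$ the $|L_r|$ facilities of $U$ with the smallest gains. Their total gain is at most $(t/\Delta)g(O_r)$. Now $\gamma(Z')\subseteq L$, and the sets $S'=S\setminus L$ and $O\setminus Z'$ have the same number of points of every color. Let $\mu$ be the closest-pair matching of $O'=O\setminus(O_Q\cup Z')$ into $S'$.

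Partition $S'\cup(O\setminus Z')$ into blocks. Each $s\in S'$ forms a block with $\mu^{-1}(s)$ and with its leaves in $O_Q$. Each remaining facility forms a block by itself. Associate with a block the vector whose coordinate $c$ is its number of centers of color $c$ minus its number of optimal facilities of color $c$. These integer vectors have $\ell_\infty$-norm at most $\Delta$ and sum to zero.

In the Steinitz order, the partial sums take at most $(2t\Delta+1)^t\le p$ values. So some nonempty collection of at most $p$ blocks has sum zero. Removing it and repeating, we divide all the blocks into such collections. Each block has at most one center, so each collection is a test swap. Give it weight $1$.

We have $y=1$ on $O\setminus Z'$. A client with $o_j\notin O'$ is always safe, since either $\gamma(o_j)\in L$ or $o_j$ lies in the block of $\gamma(o_j)$. The other clients have $h_j=3g_j$ by Lemma~\ref{lem:match}. So \eqref{eq:accountmeans} gives $g(O_r\setminus Z')\le\sigma+2g(O')$, which implies the lemma.
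\end{proof}

Apply the lemma $t$ times. Begin with $Q$ equal to the set of all colors, and remove the color $r$ from $Q$ after each application. Let $G_i$ be the total gain of the first $i$ removed colors, and let $\theta=1/(1-t/\Delta)$. Then $G_i-G_{i-1}\le\theta(\sigma+2G_{i-1})$, and so
\[
C-C^*\le G_t\le\bigl((1+2\theta)^t-1\bigr)\frac\sigma2\le2\bigl((1+2\theta)^t-1\bigr)\sqrt{C^*}\bigl(\sqrt C+\sqrt{C^*}\bigr).
\]
It follows that $\sqrt C\le(2(1+2\theta)^t-1)\sqrt{C^*}$. The gap is nonincreasing in $p$, and $\theta\to1$ as $\Delta\to\infty$. This proves the upper bound in Theorem~\ref{thm:means}.

\subsection{Lower bound}
We again use stable gadgets, now with squared distances in \eqref{eq:price}. For an integer $D>p$, put
\[
x=1+4\cdot3^{t-1}(1-p/D)^t,\qquad \pi_c=3^{t-c}(D-p)^{t-c+1}(4x+4).
\]
This choice gives $\pi_1=D^t(x^2-1)$.

The grid has $D^t$ centers of color $t$ and $D$ facilities of $O$ of color $1$. The client of a pair $(s,o)$ is joined to $s$ by an edge of length $x$ and to $o$ by an edge of length $1$. Its distance to every other facility is at least $\min(x+2,2x+1)=x+2$. Closing $a$ centers and opening $b\le p$ facilities raises the cost by at least
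\[
a(D-b)(4x+4)-bD^t(x^2-1)\ge a\pi_t-b\pi_1 .
\]
So the grid is stable.

For each $1\le c<t$, add $D^c$ copies of the $(c,c+1,D)$-star, with edges of length $\sqrt{\pi_{c+1}}$. Opening $b\le p$ leaves saves $b\pi_{c+1}$. If the center is also closed, the other clients pay an additional $3(D-b)\pi_{c+1}\ge\pi_c$ in total. So the stars are stable.

Both $S$ and $O$ contain $D^c$ facilities of color $c$. The cost of $O$ is $D^{t+1}$, and the cost of $S$ is at least $D^{t+1}x^2$. Letting $D\to\infty$ completes the proof of Theorem~\ref{thm:means}.

\appendix
\section{Range constraints}\label{sec:range}
\begin{proof}[Proof of Corollary~\ref{cor:range}]
Let $S$ be a local optimum of the range version, and let $O$ be optimal. Their color counts may differ. Add $|O_c|-|S_c|$ dummy centers of color $c$ to $S$ whenever this number is positive. Likewise, add $|S_c|-|O_c|$ dummy facilities of color $c$ to $O$ whenever this number is positive. Since $|S|=|O|$, the dummies of $S$ can be paired with those of $O$. Place each pair, together with a new client, at its own remote point. The enlarged sets have equal color counts and unchanged costs.

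It remains to verify \eqref{eq:local} for the enlarged sets, with $\eta=0$. A test swap that closes a dummy without opening its partner is not improving, because the point is remote. Prune any other test swap, treating paired dummies as copies of each other. Afterwards, a dummy center is closed if and only if its partner is opened. So the result has exactly $k$ distinct real facilities, and the number of color $c$ lies between $|S_c|$ and $|O_c|$. The real facilities therefore form a feasible $p$-neighbor of $S$, which proves \eqref{eq:local}.

Now consider the heuristic LS-2 with lower bounds $r_1,\dots,r_t$. It keeps $S$ divided into parts $S^c\subseteq F_c$ of size $r_c$ and a pool of the remaining centers. A move replaces at most one center in each part by a facility of the same color. It may also replace one center of the pool by any facility outside $S^1\cup\dots\cup S^t$.

Divide $O$ in the same way, and treat the parts and the pool as $t+1$ colors. A pruned test swap with $p=1$ is a move of LS-2, unless the facility that it opens in the pool is a center $s\in S^c$ that it closes. In that case, keep $s$ in $S^c$, and put into the pool the facility that was to replace $s$. This is a move of LS-2 with the same resulting set. So \eqref{eq:local} holds, and the proof of Theorem~\ref{thm:single} gives the ratio $12(t+1)+2$.
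\end{proof}

\end{document}
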